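\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of Full Revelation\\ in Zero-Sum Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ravindran and Cui showed that when zero-sum senders choose conditionally
independent experiments, all equilibria reveal the state exactly when each
edge of the belief simplex carries a nonlinear sender utility. We give a
short proof without case distinctions. Equilibrium experiments are worth as
much as full revelation to every sender, not only at the true prior but at
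every prior. If two states are pooled, this identity forces each utility to
be linear on the edge between them or to cross its chord infinitely often.
The same identity gives a short proof of their characterization of the sets
of states that can be pooled.
\end{abstract}

\section{Introduction}

How much does a decision maker learn from advocates whose interests are
exactly opposed? A judge hears from two litigants, for example, and each has
commissioned an independent study. \citet{RC}, henceforth RC, model this as
Bayesian persuasion by several senders with zero-sum, piecewise analytic
utilities. Their main theorem says that every equilibrium reveals the state
if and only if, for each pair of states, some sender's utility is nonlinear
on the beliefs concentrated on that pair.

The difficulty is that no sender controls the posterior. Her evidence is
combined with independent evidence from her rivals, so a signal that helps
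her after one of their realizations may hurt her after another. RC overcome
this by constructing a profitable deviation. They find the sender whose gains
over full revelation extend closest to an end of the edge, divide into cases
according to where those gains stop and what happens at that point, and
calibrate a signal in each case.

Our proof replaces this construction by an identity. A sender can concentrate
the effect of her signal on any belief she likes, by revealing the state with
suitable probabilities. It follows that, whatever the prior, no sender values
the equilibrium experiments above full revelation. The game is zero-sum, so
no sender values them below it either. We are left with one equation for one
utility function, and the other players drop out. On an edge, the equation
says that every gain is offset by a loss further along, and every loss by a
gain further along. A piecewise analytic function cannot keep this up.

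The argument proves the theorem in RC's generality: any number of states and
senders, discontinuous utilities, and as few signals as there are states.
The identity also gives RC's finer result on which sets of states can be
pooled. There an induction on dimension replaces their longest argument and
avoids a step of it that fails as written.

Section 2 sets out the model. Section 3 proves a one-variable lemma, and
Section 4 proves the identity and the theorem. Section 5 concludes.
Appendix A treats the pooling of three or more states and is not needed for
the theorem.

\textbf{Related literature.} The single-sender model is due to \citet{KG}.
\citet{GK} obtain full revelation in zero-sum games when senders can
correlate their experiments freely. \citet{DP} ask which states a sender must
separate when an adversary may release further information. \citet{H} study
independent senders with general preferences, including the existence of
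revealing equilibria when signals are scarce. We know of no proof of RC's
theorem other than their own.

Theorem \ref{thm} and Proposition \ref{prop} below are RC's Theorem 1 and
Proposition 2. We keep several of their ideas and prove each one again: the
normalization, the pooling equilibrium, the inequality (\ref{ineq}) (their
Lemma 1), and the focus on the most extreme signal realization. They also use
zero-sumness to turn inequalities into equalities when they study repetitions
of a fixed experiment (their Proposition 8). What we add is the identity at
all priors and its use as a difference equation. That a difference equation
with positive coefficients has only oscillating nonzero solutions, which is
Lemma \ref{osc}, is a familiar fact. See \citet{ER} for linear relations
among translates of a function in general.

\section{Model}

The state lies in $\Omega=\{1,\dots,N\}$ and has a full-support prior $\pi$.
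There are $M\ge2$ senders and a signal set $S$ with $|S|\ge N$. The senders
move simultaneously, and sender $i$ chooses a finite set $S_i\subseteq S$ and
an experiment $\Omega\to\Delta(S_i)$. Signals are independent given the
state. A receiver sees the experiments and the signal profile
$s=(s_1,\dots,s_M)$ and forms a posterior $\beta$. Sender $i$ then earns
$u_i(\beta)$, where $\sum_i u_i\equiv0$. An equilibrium is a Nash equilibrium
in the choice of experiments.

Each $u_i$ is \emph{piecewise analytic}: $\Delta(\Omega)$ is partitioned into
finitely many convex sets, and on each of them $u_i$ agrees with a function
that is real analytic on a neighborhood of the set's closure.\footnote{RC do
not spell out the domain of analyticity. Their proof uses this reading, since
it needs zeros not to accumulate at the end of a piece. Example \ref{ex}
shows that the theorem is false if analyticity is required only inside each
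piece.}

Write $\delta_n$ for the belief certain of state $n$, and $\Delta(\Omega')$
for the beliefs supported in a nonempty set $\Omega'\subseteq\Omega$. A
strategy profile \emph{pools} $\Omega'$ if, with positive probability, the
posterior gives positive weight to every state in $\Omega'$. It is
\emph{fully revealing} if it pools no pair of states.

\textbf{Normalization.} Subtract $\sum_n\beta_nu_i(\delta_n)$ from each
$u_i(\beta)$. The posterior has mean $\pi$, so expected payoffs change by
constants. Utilities remain zero-sum and piecewise analytic. We may therefore
assume $u_i(\delta_n)=0$ for all $i$ and $n$. Then $u_i$ is linear (that is,
affine) on $\Delta(\Omega')$ exactly when it vanishes there.

\textbf{Likelihoods.} Throughout, vectors are multiplied and divided
coordinate by coordinate. Let $\lambda(s_i)\in\R^N_+$ list the probability of
signal $s_i$ in each state. Define $\lambda(s_{-i})$ and $\lambda(s)$ in the
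same way, so that $\lambda(s)=\lambda(s_i)\lambda(s_{-i})$ by conditional
independence. For $z\in\R^N_+$ put $\|z\|=\sum_nz_n$ and
\[
 v_i(z)=\|z\|\,u_i\big(z/\|z\|\big),\qquad v_i(0)=0 .
\]
The functions $v_i$ are homogeneous of degree one, sum to zero, and vanish at
every vector with at most one nonzero coordinate. Profile $s$ occurs with
probability $\|\pi\lambda(s)\|$ and leads to the posterior proportional to
$\pi\lambda(s)$. Hence sender $i$'s expected payoff is
$\sum_sv_i(\pi\lambda(s))$.

\section{A Binary State Space}

With two states, a belief is described by its odds $t$, and an inconclusive
signal multiplies the odds by a likelihood ratio. The statement that an
experiment is worth zero at every prior therefore takes the form
(\ref{diff}) below.

\begin{lemma}\label{osc}
Let $c_j,r_j>0$ for $j$ in a nonempty finite set, and let
$f:(0,\infty)\to\R$ satisfy
\begin{equation}\label{diff}
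 \sum_jc_jf(r_jt)=0\qquad\text{for all }t>0 .
\end{equation}
Then either $f\equiv0$, or $f$ alternates in sign along a sequence increasing
to infinity.
\end{lemma}

\begin{proof}
After rescaling $t$ we may assume $\min_jr_j=1$. If $f(t)\ne0$, the terms
with $r_j=1$ have the sign of $f(t)$, so some term with $r_j>1$ has the
opposite sign. Move from $t$ to that $r_jt$ and repeat. Each move multiplies
$t$ by at least the smallest $r_j$ above $1$.
\end{proof}

\section{Main Result}

We return to $N$ states. The next lemma contains all the strategic reasoning
needed to rule out pooling.

\begin{lemma}\label{id}
In any equilibrium, for every sender $i$,
\begin{equation}\label{identity}
 \sum_sv_i\big(z\lambda(s)\big)=0\qquad\text{for all }z\in\R^N_+ .
\end{equation}
\end{lemma}

\begin{proof}
Each sender can secure zero by revealing the state, and payoffs sum to zero,
so each earns exactly zero.

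Given $z\ne0$, choose $\varepsilon>0$ so that the largest coordinate of
$x=\varepsilon z/\pi$ is $1$. Let sender $i$ deviate as follows: in state $n$
she stays silent with probability $x_n$ and otherwise announces $n$. Some
state is never announced, so this takes at most $N$ signals. Announcements
pay zero, so the deviation earns
$\sum_{s_{-i}}v_i(\varepsilon z\lambda(s_{-i}))$. It is not profitable, and
so
\begin{equation}\label{ineq}
 \sum_{s_{-i}}v_i\big(z\lambda(s_{-i})\big)\le0
 \qquad\text{for all }z\in\R^N_+ .
\end{equation}
Replace $z$ by $z\lambda(s_i)$ and sum over $s_i$ to get
$\sum_sv_i(z\lambda(s))\le0$. The left sides of these $M$ inequalities add up
to zero, so each of them is zero.
\end{proof}

RC's two characterizations are as follows.

\begin{prop}\label{prop}
No equilibrium pools $\Omega'$ if and only if some $u_i$ is nonlinear on
$\Delta(\Omega')$.
\end{prop}

\begin{theorem}\label{thm}
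Every equilibrium is fully revealing if and only if, for each pair of
distinct states $l,k$, some $u_i$ is nonlinear on $\Delta(\{l,k\})$.
\end{theorem}

We prove the theorem directly, without using the proposition.

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{`Only if' direction.} Suppose all $u_i$ vanish on $\Delta(\Omega')$,
where $\Omega'$ is a pair or any other set of states. Let each sender stay
silent in $\Omega'$ and announce the state otherwise. After any unilateral
deviation someone still does this, so the posterior is degenerate or lies in
$\Delta(\Omega')$. A sender thus earns zero whatever she does, and we have an
equilibrium that pools $\Omega'$.

\emph{`If' direction.} Suppose an equilibrium pools $\{l,k\}$, so that
$Z=\{s:\lambda_l(s)>0,\ \lambda_k(s)>0\}$ is nonempty. Take any sender $i$
and set
\[
 f(t)=v_i(\delta_l+t\delta_k)
     =(1+t)\,u_i\Big(\frac{\delta_l+t\delta_k}{1+t}\Big),\qquad t>0 .
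\]
Put $z=\delta_l+t\delta_k$ in (\ref{identity}). Profiles outside $Z$
contribute zero, which leaves
\[
 \sum_{s\in Z}\lambda_l(s)\,
 f\Big(\frac{\lambda_k(s)}{\lambda_l(s)}\,t\Big)=0
 \qquad\text{for all }t>0 .
\]
The pieces of $u_i$ cut the edge into finitely many intervals, and a function
analytic on a compact interval is identically zero or has finitely many
zeros. So $f$ changes sign only finitely often, and Lemma \ref{osc} gives
$f\equiv0$. Hence every $u_i$ is linear on $\Delta(\{l,k\})$.
\end{proof}

The first half of this proof is also the `only if' direction of Proposition
\ref{prop}. Its `if' direction is proved in Appendix A.

\subsection{Discussion}

\textbf{How much regularity is used.} Analyticity served only to exclude an
alternating sequence converging to $\delta_k$. Theorem \ref{thm} therefore
holds for arbitrary zero-sum utilities, provided that on each edge every
normalized $u_i$ is nonnegative near one endpoint or nonpositive near one
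endpoint. Nothing is required elsewhere, not even measurability. This
includes the weaker condition that RC mention in their Section 4.3, piecewise
analyticity near the degenerate beliefs.

\textbf{Oscillating utilities.} The second alternative in Lemma \ref{osc} can
occur in equilibrium, so some such condition is needed.

\begin{example}\label{ex}
Let $N=M=2$, and let $g$ be a sine wave of period $4$, so that
$g(\tau-1)+g(\tau+1)=0$. Set
\[
 u_1(\beta)=-u_2(\beta)=\sqrt{\beta_1\beta_2}\;
 g\big(\log_2(\beta_2/\beta_1)\big),
\]
with value zero at the endpoints. These utilities are continuous, nonlinear,
and analytic on the open edge. Consider the experiment with likelihood
vectors $(\frac23,\frac13)$ and $(\frac13,\frac23)$. For $z_1,z_2>0$ and
$\tau=\log_2(z_2/z_1)$,
\[
 v_1\big(\tfrac23z_1,\tfrac13z_2\big)+v_1\big(\tfrac13z_1,\tfrac23z_2\big)
 =\tfrac13\sqrt{2z_1z_2}\,\big[g(\tau-1)+g(\tau+1)\big]=0 .
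\]
Every experiment thus earns zero against this one. It is an equilibrium for
both senders to use it, and the receiver then never learns the state.
\end{example}

\section{Conclusion}

Zero-sum competition makes the equilibrium experiments worth exactly as much
as full revelation, to every sender and at every prior. An experiment that
pools two states can have this property only if utilities between those
states are linear or oscillate without end. These two facts are the whole
proof that competition reveals the state. We have treated RC's baseline model
and have not revisited their variants with correlated experiments, infinitely
many signals, private information or sequential moves.

\appendix
\section{Appendix A: Pooling Three or More States}

To finish Proposition \ref{prop} we need a counterpart of Lemma \ref{osc} in
several variables.

\textbf{Definitions.} A \emph{cone} is a set closed under multiplication by
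positive scalars. Call $f:\R^d\to\R$ \emph{admissible} if it is positively
homogeneous of some degree $m\ge0$, and $\R^d$ is partitioned into finitely
many convex cones $C$, the \emph{pieces}, such that $f$ agrees on
$C\setminus\{0\}$ with a function $f_C$ that is analytic on a neighborhood of
$\overline C\setminus\{0\}$.

\subsection{A cancellation lemma}

\begin{lemma}\label{multi}
Let $f$ be admissible, and let $c_j>0$ and $a^j\in(0,\infty)^d$ for $j$ in a
nonempty finite set. If $\sum_jc_jf(a^jz)=0$ for all $z\in\R^d$, then
$f\equiv0$.
\end{lemma}

\begin{proof}
Taking $z=0$ gives $f(0)=0$, which settles $d=0$. We use induction on $d$.
Suppose $f\not\equiv0$, and let $K$ be the closure of $\{f\ne0\}$, a closed
cone.

\emph{Step 1: choose an extreme point.} Let $T$ be a minimal support of a
nonzero point of $K$, and relabel coordinates so that $1\in T$. Consider the
set of $z\in K$ with support in $T$ and $|z_1|=1$. By minimality, all its
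points have support exactly $T$. It is closed. It is also bounded, since
otherwise rescaling to unit length and passing to a limit would give a
nonzero point of $K$ supported in $T\setminus\{1\}$. Choose $p$ in this set
with $(|p_n|)_{n\in T}$ lexicographically largest.

By homogeneity we may assume $a^j_1=1$ for all $j$, after adjusting the $c_j$
by positive factors. Let $a^*$ be one of the $a^j$ whose restriction to $T$
is lexicographically smallest. Substituting $z/a^*$ for $z$, we may assume
$a^*=(1,\dots,1)$. Then $I=\{j:a^jp=p\}$ is nonempty. For $j\notin I$, the
vector $(|a^j_np_n|)_{n\in T}$ is lexicographically larger than
$(|p_n|)_{n\in T}$, so $a^jp\notin K$. Since $K$ is closed, for each $z$ and
all small $t>0$ the equation at $p+tz$ reduces to
\begin{equation}\label{local}
 \sum_{j\in I}c_jf(p+t\,a^jz)=0 .
\end{equation}

\emph{Step 2: expand at that point.} Let $H=\{z:z_1=0\}\cong\R^{d-1}$. For
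each piece $C$, let $C'$ be the set of $z\in H$ such that $p+tz\in C$ for all
small $t>0$. The sets $C'$ are convex cones. They partition $H$, because the
pieces cut any ray into finitely many intervals. If $C'$ is nonempty then
$p\in\overline C$, so $f_C$ is analytic at $p$. On $C'$, define $g_k$ to be
the homogeneous part of degree $k$ in the Taylor series of $f_C$ at $p$. Each
$g_k$ is then admissible on $H$, and for every $z\in H$,
\[
 f(p+tz)=\sum_{k\ge0}g_k(z)\,t^k\qquad\text{for all small }t>0 .
\]
Comparing coefficients in (\ref{local}) gives
$\sum_{j\in I}c_jg_k(a^jz)=0$ on $H$. By induction every $g_k$ is zero. So
for each $z\in H$ we have $f(p+tz)=0$ for all small $t>0$.

\emph{Step 3: reach a contradiction.} As $p\in K$, some piece $C$ contains
points $q$ arbitrarily close to $p$ with $f(q)\ne0$. Take one for which $q_1$
has the sign of $p_1$. By continuity of $f_C$ we may take $q$ in the relative
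interior of $C$, and by rescaling we may take $q_1=p_1$. Then
$p+t(q-p)\in C$ for $0<t\le1$. The function $t\mapsto f_C(p+t(q-p))$ is
analytic on $[0,1]$, and by Step 2 it vanishes for small $t>0$. It therefore
vanishes at $t=1$, contradicting $f(q)\ne0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

\begin{proof}
Only the `if' direction remains. Suppose an equilibrium pools $\Omega'$ and
$u_i$ is not identically zero on $\Delta(\Omega')$. Choose a minimal
$\Theta\subseteq\Omega'$ such that $u_i$ is not identically zero on
$\Delta(\Theta)$. Define $f$ on $\R^\Theta$ to equal $v_i$ on $\R^\Theta_+$
and zero elsewhere. This function is admissible with $m=1$. Its pieces are
$\{0\}$, the cones over the pieces of $u_i$ in $\Delta(\Theta)$, and, for
each $n\in\Theta$, the set of vectors whose first negative coordinate is $n$.
By minimality of $\Theta$, $f$ vanishes at every vector with a zero
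coordinate.

Let $a^s$ be the restriction of $\lambda(s)$ to $\Theta$, and let $Z$ be the
set of profiles $s$ for which $a^s$ is strictly positive. Pooling means that
$Z$ is nonempty. Lemma \ref{id} gives $\sum_{s\in Z}f(a^sz)=0$ for
$z\in\R^\Theta_+$, and for all other $z$ each term of this sum is zero. By
Lemma \ref{multi}, $f\equiv0$, contrary to the choice of $\Theta$.
\end{proof}

\textbf{Remark.} RC also pass to a minimal face and choose a lexicographically
extreme point. The Taylor expansion in Step 2 is where the arguments part. In
Case 2 of their general analysis, they assert that a suitable interim belief
with full support on $\Omega'$ sends every pooling realization either to one
common posterior or outside the closure of the set where some utility is
nonzero. Take $\Omega'=\Omega$, $N=3$, and
$u_1=-u_2=\beta_1\beta_2\beta_3$. That closure is then the whole simplex, and
distinct realized beliefs give distinct posteriors, so the assertion fails
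once two such beliefs are pooling. Their Theorem 1 does not use this step,
and the proof above shows that their Proposition 2 is correct.

\end{document}
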